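\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Linear quotients and componentwise linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soleyman Jahan and Zheng proved that a monomial ideal with linear
quotients has componentwise linear quotients, and asked about the
converse. We show that in at most four variables their conclusion
holds for every componentwise linear monomial ideal, and that in at
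most three variables every such ideal has linear quotients.

Both bounds are sharp over every field. There is an ideal in four
variables which has componentwise linear quotients but not linear
quotients, and there is a squarefree ideal of this kind generated in
degrees two and three. There is also an ideal in five variables with
a linear resolution and without linear quotients. This answers the
question of Soleyman Jahan and Zheng, as well as a question of
\DJ\`ao and Suresh-Babu.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a monomial ideal in the polynomial ring
$S=K[x_1,\ldots,x_n]$ over a field $K$, and let $G(I)$ be its set of
minimal monomial generators. An order $u_1,\ldots,u_m$ of $G(I)$ is
{\em admissible} if all the ideals $(u_1,\ldots,u_{i-1}):u_i$ are
generated by variables. Following Herzog and Takayama \cite{HT}, $I$
has {\em linear quotients} if such an order exists. Write
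$I_{\langle d\rangle}$ for the ideal generated by the elements of
degree $d$ in $I$. Then $I$ has {\em componentwise linear quotients}
if every nonzero $I_{\langle d\rangle}$ has linear quotients, and $I$
is {\em componentwise linear} \cite{HH} if every nonzero
$I_{\langle d\rangle}$ has a linear resolution. The theorem of
Soleyman Jahan and Zheng \cite[Theorem 2.7]{SZ} is the first of the
two implications
\[
\begin{array}{c}\text{linear}\\ \text{quotients}\end{array}
\Longrightarrow
\begin{array}{c}\text{componentwise}\\ \text{linear quotients}\end{array}
\Longrightarrow
\begin{array}{c}\text{componentwise}\\ \text{linear.}\end{array}
\]
In this paper we determine for which $n$ each of them is an
equivalence. For the first one this happens exactly when $n\leq 3$,
and for the second one exactly when $n\leq 4$.

Whether the first implication can be reversed was asked in \cite{SZ},
and a positive answer is recorded as a conjecture in \cite{Fi}. The
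answer is positive if the admissible orders of the components are
compatible, see \cite[Proposition 2.9]{SZ} and the variant due to Shen
\cite{Sh}. Ficarra \cite{Fi} settled the case of componentwise
polymatroidal ideals. Recently Mittal and Saloni \cite{MiS} settled
the case of squarefree ideals whose generators have pairwise different
degrees.

The second implication is an equivalence in $S$ precisely when all
monomial ideals of $S$ with a linear resolution have linear quotients.
Reisner's triangulation of the projective plane shows that this fails
for $n=6$ if the characteristic is not $2$. For $n=2$, componentwise
linear monomial ideals have linear quotients \cite{DS2}. For $n=3$,
\DJ\`ao and Suresh-Babu \cite{DS3} proved that a linear resolution
implies linear quotients, and they left the cases $n=4$ and $n=5$ as
an open question.

Section 2 contains the positive results. In Theorem~\ref{three} we
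prove that the three properties coincide for $n\leq 3$. In
Theorem~\ref{four} we prove that for $n\leq 4$ the hypothesis of
\cite[Theorem 2.7]{SZ} can be weakened to componentwise linearity.
Thus the theorem of \cite{DS3} extends to ideals generated in several
degrees, and it also extends to four variables. Both results come from
a statement about quotients of monomial ideals,
Proposition~\ref{relative}.

In Section 3 we show that the converse of \cite[Theorem 2.7]{SZ} is
false. Theorem~\ref{counterfour} gives a counterexample in four
variables, and Theorem~\ref{countercubic} gives a squarefree one
generated by quadrics and cubics. In Section 4 we construct monomial
ideals in five variables which have a linear resolution over every
field and do not have linear quotients (Theorem~\ref{five}). The
resulting sharp bounds are collected in Corollary~\ref{summary}. None
of the proofs depends on a computer calculation.

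\section{Preliminaries and notation}

We collect here the facts on regularity and on prime filtrations that
will be used later. For standard results we refer to \cite{HHb}. The
field $K$ is arbitrary, and $\mm=(x_1,\ldots,x_n)$. For monomials $u$
and $v$ we put $u:v=u/\gcd(u,v)$.

A finitely generated graded $S$-module $M$ will be called
{\em $d$-linear} if $\Tor_i(K,M)$ is concentrated in degree $d+i$ for
all $i$. Equivalently, $M$ is generated in degree $d$ and
$\reg M\leq d$. The zero module is allowed. An exact sequence
$0\to M'\to M\to M''\to 0$ yields
\begin{equation}\label{reg}
\begin{split}
\reg M&\leq\max\{\reg M',\reg M''\},\\
\reg M''&\leq\max\{\reg M,\reg M'-1\}.
\end{split}
\end{equation}
We also need the restriction lemma of Herzog, Hibi and Zheng.

\begin{Lemma}[{\cite[Lemma 4.4]{HHZ1}}]\label{restriction}
Let $I$ be a $d$-linear monomial ideal and $w$ a monomial. Then the
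elements of $G(I)$ which divide $w$ generate a $d$-linear ideal.
\end{Lemma}

Let $L\subseteq J$ be monomial ideals, let $u_1,\ldots,u_r$ be
monomials, and put $J_i=L+(u_1,\ldots,u_i)$. We call $u_1,\ldots,u_r$
a {\em prime sequence from $L$ to $J$} if $J_r=J$ and each ideal
$P_i=J_{i-1}:u_i$ is generated by a possibly empty set of variables.
Its {\em degree} is $\max_i\deg u_i$. When $L=0$ we speak of a prime
sequence {\em for} $J$. This is just a way of recording a multigraded
prime filtration of $J/L$. An admissible order is a prime sequence,
but the terms of a prime sequence are not required to be minimal
generators.

For $L=0$ and a set $F$ of variables, the equality $P_i=(F)$ amounts
to the following two conditions:
\begin{enumerate}
\item[(P1)] for each $x\in F$, some $u_j$ with $j<i$ divides $xu_i$;
\item[(P2)] for each $j<i$, some variable in $F$ has a larger exponent
in $u_j$ than in $u_i$.
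\end{enumerate}

Part (a) of the next lemma is the regularity bound of Maclagan and
Smith \cite[Section 4]{MS}, stated for ideals. The sequence in part
(c) runs through the poset used by Herzog, Vladoiu and Zheng in
\cite{HVZ}.

\begin{Lemma}\label{sequence}
Let $J$ be a nonzero monomial ideal.
\begin{enumerate}
\item[(a)] If $J$ has a prime sequence of degree at most $d$, then
$\reg J\leq d$.
\item[(b)] Under the same assumption, $J_{\langle d\rangle}$ has
linear quotients.
\item[(c)] If all elements of $G(J)$ divide a monomial $w$, then $J$
has a prime sequence of degree $\deg w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $J_i/J_{i-1}\cong (S/P_i)(-\deg u_i)$, so \eqref{reg}
applies.

(b) Let $Z_i$ be the set of variables outside $P_i$. The monomials of
degree $d$ in $J_i\setminus J_{i-1}$ are the products $u_iv$, where
$v$ is a monomial of degree $d-\deg u_i$ in $Z_i$. List
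$G(J_{\langle d\rangle})$ by increasing $i$, and for fixed $i$ by
lexicographically decreasing $v$. The ideal
$(J_{i-1})_{\langle d\rangle}$ contains all monomials of $J_{i-1}$ of
degree at least $d$. Hence
\[
(J_{i-1})_{\langle d\rangle}:u_iv=J_{i-1}:u_iv=P_i:v=P_i.
\]
The colon ideal at $u_iv$ is therefore the sum of $P_i$ and the ideal
generated by the monomials $v':v$, where $u_iv'$ precedes $u_iv$. The
latter ideal is generated by variables, since the lexicographic order
is admissible for each power of $(Z_i)$.

(c) List the monomials of $J$ which divide $w$ by decreasing degree.
For a term $u$, conditions (P1) and (P2) hold with $F$ the set of
variables dividing $w/u$.
\end{proof}

Finally, by \cite[Lemma 2.1]{SZ}, an ideal with linear quotients has
an admissible order along which the degrees do not decrease. Such an
order is called {\em degree increasing}.

\section{Monomial ideals in at most four variables}

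The results of this section rest on the following proposition. Its
case $L=0$ is the theorem of \cite{DS3} quoted in the introduction.

\begin{Proposition}\label{relative}
Let $n\leq 3$, and let $L\subseteq J\subseteq S$ be monomial ideals
such that $J/L$ is $d$-linear. Then there is a prime sequence from $L$
to $J$ all of whose terms have degree $d$.
\end{Proposition}

\begin{proof}
Put $M=J/L$ and assume $M\neq 0$. It suffices to find a monomial
$u\in J\setminus L$ of degree $d$ such that $P=L:u$ is prime. Indeed,
the exact sequence
\[
0\longrightarrow (S/P)(-d)\longrightarrow M\longrightarrow
J/(L+(u))\longrightarrow 0
\]
and \eqref{reg} then show that $J/(L+(u))$ is $d$-linear, and we
conclude by induction on $\dim_KM_d$. The associated primes of $M$ are
generated by variables, so one of the following three cases occurs.

\medskip
{\em Case 1: $\mm\in\Ass M$.} The socle $0:_M\mm$ is nonzero and is
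spanned by monomials. Since $(0:_M\mm)(-n)\cong\Tor_n(K,M)$, it is
concentrated in degree $d$. Any monomial $u$ in the socle satisfies
$L:u=\mm$.

\medskip
{\em Case 2: $\mm\notin\Ass M$, and $M$ has an associated prime of
height $2$.} Then $n=3$, and we may assume that this prime is
$(x_1,x_2)$. The module $H=0:_M(x_1,x_2)$ is nonzero and is spanned by
monomials. Moreover $H(-2)$ is the Koszul homology $H_2(x_1,x_2;M)$.
The long exact sequence of Koszul homology gives an embedding
\[
(H/x_3H)(-2)\hookrightarrow H_2(x_1,x_2,x_3;M)=\Tor_2(K,M).
\]
The target is concentrated in degree $d+2$. Thus $H$ is generated in
degree $d$, and we may choose a monomial $u$ of degree $d$ which is
nonzero in $H$. The monomial ideal $L:u$ contains $x_1$ and $x_2$. It
contains no power of $x_3$, because $\mm\notin\Ass M$. Hence
$L:u=(x_1,x_2)$.

\medskip
{\em Case 3: all associated primes of $M$ have height at most $1$.}
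If $L=0$, any $u\in G(J)$ will do. Let $L\neq 0$, and let $J'$ be
generated by the monomials of degree $d$ in $J\setminus L$. Then
$M\cong J'/(J'\cap L)$, and $\Tor_0(K,J')\to\Tor_0(K,M)$ is bijective.
It follows that $\Tor_1(K,M)\to\Tor_0(K,J'\cap L)$ is surjective, so
the nonzero ideal $J'\cap L$ is generated in degree $d+1$. Therefore
$x_iu\in L$ for some $u\in G(J')$ and some $i$. Since $S/(L:u)$ embeds
in $M$, all associated primes of the nonzero ideal $L:u$ have height
$1$. As $S$ is factorial, $L:u$ is principal. It is proper and
contains $x_i$, hence it equals $(x_i)$.
\end{proof}

We first apply the proposition to the filtration of an ideal by the
degrees of its generators.

\begin{Theorem}\label{three}
Let $n\leq 3$. For a monomial ideal $I\subset S$ the following
conditions are equivalent:
\begin{enumerate}
\item[(i)] $I$ has linear quotients;
\item[(ii)] $I$ has componentwise linear quotients;
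\item[(iii)] $I$ is componentwise linear.
\end{enumerate}
\end{Theorem}

\begin{proof}
In view of \cite[Theorem 2.7]{SZ} we only have to prove that (iii)
implies (i). Let $I_{\leq d}$ be generated by the elements of $G(I)$
of degree at most $d$. The module $I_{\leq d}/I_{\langle d\rangle}$
vanishes in degrees $\geq d$, so $\reg I_{\leq d}\leq d$ for all $d$
by \eqref{reg}. Using \eqref{reg} again, we see that
$I_{\leq d}/I_{\leq d-1}$ is $d$-linear. Proposition~\ref{relative}
provides a prime sequence from $I_{\leq d-1}$ to $I_{\leq d}$ whose
terms have degree $d$. These terms are exactly the elements of degree
$d$ in $G(I)$. Joining the sequences for increasing $d$ gives an
admissible order.
\end{proof}

We come to the main theorem of this section. As in \cite{DS3}, the
generators are grouped by the exponent of the last variable. The new
point is that each group is governed by a linear quotient module in
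one variable less.

\begin{Theorem}\label{four}
Let $n\leq 4$. Every monomial ideal of $S$ with a linear resolution
has linear quotients. Consequently, a monomial ideal of $S$ has
componentwise linear quotients if and only if it is componentwise
linear.
\end{Theorem}

\begin{proof}
We may assume that $n=4$. Let $I$ be $d$-linear. For
$-1\leq k\leq d$, let $I_k$ be generated by those elements of $G(I)$
in which the exponent of $x_4$ is at most $k$. Thus $I_{-1}=0$ and
$I_d=I$. By Lemma~\ref{restriction} each $I_k$ is $d$-linear, and by
\eqref{reg} so is $I_k/I_{k-1}$ for $k\geq 0$.

Let $J_k$ be the image of $I_k$ in $R=K[x_1,x_2,x_3]$ under
$x_4\mapsto 1$. Then
\[
I_k=I_{k-1}+x_4^kJ_kS\qquad\text{and}\qquad I_{k-1}:x_4^k=J_{k-1}S.
\]
Hence multiplication by $x_4^k$ induces an isomorphism
\[
\big((J_k/J_{k-1})\otimes_RS\big)(-k)\cong I_k/I_{k-1}.
\]
Extension from $R$ to $S$ preserves graded Betti numbers, so
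$J_k/J_{k-1}$ is a $(d-k)$-linear $R$-module. By
Proposition~\ref{relative} there is a prime sequence $v_1,\ldots,v_r$
from $J_{k-1}$ to $J_k$ with terms of degree $d-k$. Since
\[
\big(I_{k-1}+x_4^k(v_1,\ldots,v_{i-1})\big):x_4^kv_i
=\big((J_{k-1}+(v_1,\ldots,v_{i-1})):v_i\big)S,
\]
the monomials $x_4^kv_1,\ldots,x_4^kv_r$ form a prime sequence from
$I_{k-1}$ to $I_k$. Joining these for $k=0,\ldots,d$, we obtain a
prime sequence for $I$ whose terms all have degree $d$. This is an
admissible order of $G(I)$. The second assertion follows by applying
the first to each component.
\end{proof}

\section{Ideals with componentwise linear quotients}

In this section we give two ideals which have componentwise linear
quotients and do not have linear quotients. The first has the least
possible number of variables, and the second has generators of the
least possible degrees.

We write vectors $a\in\ZZ_{\geq0}^4$ with small entries as strings of
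digits, so that $x^{3410}=x_1^3x_2^4x_3$. In $K[x_1,\ldots,x_4]$ let
\[
L=(x^{1111},\,x^{1150},\,x^{1501},\,x^{5011},\,x^{0115}).
\]
Let $I$ be generated by $L$ and by the twenty monomials $x^a$ of
degree $8$ for which $a$ is a cyclic shift of one of
\begin{equation}\label{orbits}
4400,\quad 3500,\quad 3410,\quad 2420,\quad 1430.
\end{equation}
Both ideals are invariant under the cyclic shift of the variables.

\begin{Theorem}\label{counterfour}
The ideal $I\subset K[x_1,\ldots,x_4]$ has componentwise linear
quotients, but it does not have linear quotients.
\end{Theorem}

\begin{proof}
Suppose that $G(I)$ has a degree increasing admissible order, and let
$x^a$ be its first term of degree $8$. Then $L:x^a$ is generated by
variables. By symmetry we may assume that $a$ occurs in
\eqref{orbits}, so that $a_1,a_2\geq 1$, $a_3\leq 3$ and $a_4=0$. The
only generator of $L$ which does not involve $x_4$ is $x_1x_2x_3^5$.
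Hence $L:x^a$ contains $x_3^5$ but not $x_3$, a contradiction.

For $d\leq 6$ we have
$I_{\langle d\rangle}=(x^{1111})_{\langle d\rangle}$, and
$I_{\langle 7\rangle}=L_{\langle 7\rangle}$. The displayed order of
$G(L)$ is admissible, with colon ideals $(x_4)$, $(x_3)$, $(x_2)$,
$(x_1)$. By Lemma~\ref{sequence}(b) it remains to give a prime
sequence of degree $8$ for $I$. Its exponent vectors are listed below,
to be read row by row. All terms in a row have the same colon ideal.
\[
\begin{array}{l|l}
\text{terms}&\text{colon ideal}\\ \hline
1111&0\\
1150&(x_4)\\
1501&(x_3)\\
5011&(x_2)\\
0350&(x_1)\\
0341&(x_1,x_3)\\
0440,\ 1430,\ 2420,\ 3410,\ 3500&(x_3,x_4)\\
4400,\ 4301,\ 4202,\ 4103,\ 5003&(x_2,x_3)\\
4004,\ 3014,\ 2024,\ 1034&(x_1,x_2)\\
0242,\ 0143,\ 0044&(x_1,x_2)\\
0035,\ 0125,\ 0115&(x_1,x_3)
\end{array}
\]
The list consists of the $25$ generators of $I$ and the monomial
$x^{0125}\in L$. Each entry is verified by (P1) and (P2). For
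instance, let $u=x^{0440}$. Then $x^{0350}$ divides $x_3u$ and
$x^{0341}$ divides $x_4u$, while the earlier terms not involving $x_4$
are $x^{1150}$ and $x^{0350}$, in which $x_3$ has exponent $5>4$.
\end{proof}

Here $I/L$ is $8$-linear by Lemma~\ref{sequence}(a) and \eqref{reg}.
So the proof also shows that Proposition~\ref{relative} fails for
$n=4$.

\medskip
For the second ideal we identify the vertices of a simplicial complex
$\Gamma$ with variables. We write $I_\Gamma$ for its Stanley--Reisner
ideal and $x_F$ for the product of the vertices in $F$. If a face $F$
lies in only one facet of $\Gamma$, then $I_\Gamma:x_F$ is generated
by the variables outside this facet. In this case we call $F$
{\em removable}. To {\em remove} $F$ means to delete all faces
containing $F$, which replaces $I_\Gamma$ by $I_\Gamma+(x_F)$. This
link between collapses and linear quotients is known, see
\cite{BF,Do}. Complexes which admit no anticollapse, the kind of
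obstruction used below, are studied in \cite{LN}.

Consider the complete graph on $x_1,\ldots,x_5$, with indices modulo
$5$. For $1\leq i\leq 5$ let $C_i$ be the $4$-cycle
$x_{i+1},x_{i+2},x_{i+3},x_{i+4}$, and let $C_6$ be the $5$-cycle
$x_1,\ldots,x_5$. For $i\leq 5$ the edge $c_i=\{x_{i+1},x_{i+4}\}$
belongs to $C_i$ and to none of the other five cycles. Let $\Delta$ be
the union of the complete graph and the cones $y_i*C_i$, where
$y_1,\ldots,y_6$ are new vertices.

\begin{Theorem}\label{countercubic}
The squarefree ideal
$I_\Delta\subset K[x_1,\ldots,x_5,y_1,\ldots,y_6]$ is generated in
degrees $2$ and $3$. It has componentwise linear quotients, but it
does not have linear quotients.
\end{Theorem}

\begin{proof}
Every triangle of $\Delta$ contains exactly one $y_i$, and no $C_i$
contains a $3$-cycle. Hence any four vertices span at most two
triangles of $\Delta$. In particular the minimal non-faces have two or
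three elements. The cycles $C_1,\ldots,C_6$ are linearly independent
over $K$ because of the edges $c_i$. They therefore form a basis of
the cycle space of the complete graph, which has dimension $6$. Thus
$\tilde H_1(\Delta;K)=0$.

Suppose that $I_\Delta$ has a degree increasing admissible order. Its
last term is a cubic $x_T$. The other terms generate an ideal
$I_{\Delta'}$, and $\reg I_{\Delta'}\leq 3$ by
Lemma~\ref{sequence}(a). The faces of $\Delta'$ which do not contain
$T$ belong to $\Delta$. If $T$ were contained in a face of $\Delta'$
with four vertices, these would span three triangles of $\Delta$.
Hence $\Delta'=\Delta\cup\{T\}$. Since $\tilde H_1(\Delta;K)=0$, we
get $\tilde H_2(\Delta';K)\neq 0$. Hochster's formula now gives
$\reg I_{\Delta'}\geq 4$, a contradiction.

We turn to the components. The quadrics in $I_\Delta$ are the $y_iy_j$
with $i<j$ and the $x_iy_i$ with $i\leq 5$. List the former
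lexicographically and then the latter. This order is admissible, the
colon ideal at $x_iy_i$ being $(y_j\colon j\neq i)$. By
Lemma~\ref{sequence}(b) it remains to find a prime sequence of degree
$3$ for $I_\Delta$.

For $0\leq k\leq 6$ let $\Delta_k$ be the union of the complete graph
on $V_k=\{x_1,\ldots,x_5,y_1,\ldots,y_k\}$ and the cones $y_i*C_i$
with $i\leq k$. Let $J_k$ be generated by the monomials $x_F$ with
$F\subseteq V_k$ and $F\notin\Delta_k$. We show by induction that
$J_k$ has a prime sequence of degree $3$. The ideal $J_0$ is generated
by all squarefree cubics in $x_1,\ldots,x_5$, and the lexicographic
order is admissible. For $k\geq 1$ we have
\[
J_k=J_{k-1}+(y_kx_e\colon e\in E_k),
\]
where $E_k$ is the set of edges of $\Delta_{k-1}$ which are not edges
of $C_k$.

We claim that the edges in $E_k$ can be removed from $\Delta_{k-1}$
one after another, each being removable at its turn. For
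$i=1,\ldots,k-1$ remove
\[
c_i,\quad \{y_i,x_{i+1}\},\quad \{y_i,x_{i+2}\},\quad \{y_i,x_{i+3}\}
\]
in this order. These edges belong to $E_k$, and each of them lies in
exactly one triangle when it is removed. Afterwards no triangle is
left. The remaining edges of $E_k$ are then facets and can be removed
in any order. This proves the claim.

Let $e_1,\ldots,e_r$ be the order of $E_k$ so obtained. No generator
of $J_{k-1}$ involves $y_k$, so
\[
\big(J_{k-1}+y_k(x_{e_1},\ldots,x_{e_{j-1}})\big):y_kx_{e_j}
=\big(J_{k-1}+(x_{e_1},\ldots,x_{e_{j-1}})\big):x_{e_j},
\]
and this ideal is generated by variables by the claim. Hence
$y_kx_{e_1},\ldots,y_kx_{e_r}$ is a prime sequence from $J_{k-1}$ to
$J_k$, which completes the induction.

Finally, $\Delta$ is obtained from $\Delta_6$ by removing some edges
which are facets. They give a prime sequence of degree $2$ from $J_6$
to $I_\Delta$.
\end{proof}

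Recall that the {\em pure $i$-skeleton} of a simplicial complex is the
complex generated by its faces of dimension $i$.

\begin{Corollary}
The Alexander dual $\Delta^\vee$ is not shellable in the non-pure
sense, although all its pure skeletons are shellable.
\end{Corollary}

\begin{proof}
A complex is shellable if and only if the complements of its facets
generate an ideal with linear quotients \cite[Theorem 1.4]{HHZ1}. For
$\Delta^\vee$ this ideal is $I_\Delta$. For a pure skeleton of
$\Delta^\vee$ it is the squarefree part of a component of $I_\Delta$,
and passing to the squarefree part preserves linear quotients by
\cite[Proposition 2.10]{SZ}.
\end{proof}

\section{A class of monomial ideals in five variables}

In this section we show that Theorem~\ref{four} does not extend to
five variables. We shall construct ideals with $25$ distinguished
generators, none of which can come after the other $24$ in an
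admissible order. The tool for this is the next lemma. It is an
ordered form of the known connectivity criterion for linearly
presented monomial ideals, see \cite[Proposition 1.1]{BHZ} and
\cite{DS3}.

\begin{Lemma}\label{path}
Let $N$ be a monomial ideal generated in one degree, with a given
admissible order, and let $v,v'\in G(N)$. Then there are
$v=w_0,w_1,\ldots,w_s=v'$ in $G(N)$ such that each $w_i$ divides
$\lcm(v,v')$, no $w_i$ comes after both $v$ and $v'$, and the exponent
of each variable changes by at most $1$ from $w_{i-1}$ to $w_i$.
\end{Lemma}

\begin{proof}
We use induction on the position of the later of $v$ and $v'$. The
case $v=v'$ is trivial, so let $v$ precede $v'$. There is a generator
$w$ preceding $v'$ such that $w:v'$ is a variable $z$ dividing $v:v'$.
Then $w$ divides $zv'$, which divides $\lcm(v,v')$. Since
$\deg w=\deg v'$, we have $w=zv'/z'$ for a variable $z'$. Now append
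$v'$ to a sequence for the pair $v,w$.
\end{proof}

We first describe one piece of the construction, in the ring
$R=K[x_1,x_2,x_3,x_4,t]$. Let $\Lambda$ be the set of all $a\in\ZZ^4$
which satisfy the four conditions
\begin{equation}\label{Lambda}
\begin{array}{ll}
a_1\leq 0\ \Rightarrow\ a_4\geq 3,\qquad\qquad & a_2\geq 1,\\[2pt]
a_3\leq 0\ \Rightarrow\ a_2\geq 3, &
a_4\leq 0\ \Rightarrow\ (a_1\geq 4\text{ and }a_3\geq 3).
\end{array}
\end{equation}
This set is closed under increasing a coordinate. For
$a\in\ZZ_{\geq0}^4$ we have $a\in\Lambda$ if and only if $x^a$ belongs
to
\[
Q=(x^{1111},\,x^{4130},\,x^{1301},\,x^{0113},\,x^{0303})\subset R.
\]
Let $\cB$ consist of the nineteen vectors
\begin{gather*}
2200,\ 0220,\ 0022,\ 2002,\qquad 1300,\ 0130,\ 0013,\ 3001,\\
1210,\ 0121,\ 1012,\ 2101,\\
1130,\ 2130,\ 3030,\ 4030,\qquad 3011,\ 3021,\ 3031.
\end{gather*}
For $a\in\cB$ put $[a]=x^at^{8-|a|}$, where $|a|=a_1+\cdots+a_4$. Let
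$B\subset R$ be the ideal generated by these monomials of degree $8$.

\begin{Lemma}\label{piece}
The module $B/(B\cap Q)$ is $8$-linear.
\end{Lemma}

\begin{proof}
The displayed order of $G(Q)$ is admissible, with colon ideals
$(x_4)$, $(x_3)$, $(x_1)$, $(x_1,x_3)$. Hence $\reg Q\leq 8$. By (P1)
and (P2), the following table, read row by row, is a prime sequence of
degree $8$ for $B+Q$.
\[
\begin{array}{l|l}
\text{terms}&\text{colon ideal}\\ \hline
x^{1111}&0\\
x^{4130}&(x_4)\\
{[4030]}&(x_2)\\
{[3031]}&(x_1,x_2)\\
{[3030]},\ [2130],\ [1130]&(x_1,x_4)\\
{[3021]},\ [3011]&(x_2,x_3)\\
{[3001]}&(x_3)\\
{[2101]}&(x_1,x_3)\\
{[2002]},\ [1012]&(x_1,x_2)\\
{[0013]}&(x_1)\\
{[0022]},\ [0121],\ [0130]&(x_1,x_4)\\
{[0220]},\ [1210],\ [2200]&(x_3,x_4)\\
{[1300]}&(x_1,x_3)\\
x^{1301}t^3,\ x^{1301}t^2,\ x^{1301}t,\ x^{1301}&(x_3,t)\\
x^{0113}t^3,\ x^{0113}t^2,\ x^{0113}t,\ x^{0113}&(x_1,t)\\
x^{0303}&(x_1,x_3)
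\end{array}
\]
Thus $\reg(B+Q)\leq 8$. By \eqref{reg} the module
$B/(B\cap Q)\cong(B+Q)/Q$ has regularity at most $8$, and it is
generated in degree $8$.
\end{proof}

We now place five copies of this piece in $S=K[z_0,\ldots,z_4]$, with
indices modulo $5$. Fix an integer $d\geq 75$. For a monomial $z^b$
put
\[
\pi_j(z^b)=(b_{j+3}-8,\ b_{j+2},\ b_{j+4}-12,\ b_{j+1}-4)\in\ZZ^4.
\]
The monomials $u$ with $\pi_j(u)\in\Lambda$ span an ideal $Q_j$ of
$S$. Let $\varphi_j\colon R\to S$ be the isomorphism which sends
$x_1,x_2,x_3,x_4,t$ to $z_{j+3},z_{j+2},z_{j+4},z_{j+1},z_j$,
respectively. For $a\in\cB$ put
\[
[a]_j=f_j\,\varphi_j([a]),\qquad\text{where}\quad
f_j=z_j^{d-32}z_{j+1}^4z_{j+3}^8z_{j+4}^{12}.
\]
Then $[a]_j$ has degree $d$, and $\pi_j([a]_j)=a$. Let
$B_j=([a]_j\colon a\in\cB)$, and define
\[
A=(Q_0\cap\cdots\cap Q_4)_{\langle d\rangle},\qquad
N=A+B_0+\cdots+B_4.
\]
The ideal $N$ is generated in degree $d$ and is invariant under
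$z_i\mapsto z_{i+1}$.

\begin{Theorem}\label{five}
For every field $K$ and every $d\geq 75$, the ideal
$N\subset K[z_0,\ldots,z_4]$ has a $d$-linear resolution and does not
have linear quotients.
\end{Theorem}

\begin{proof}
For $a\in\cB$ the definitions give
\begin{equation}\label{position}
\begin{split}
\pi_0([a]_1)&=(a_2-8,\ a_4+4,\ a_1-4,\ *),\\
\pi_0([a]_2)&=(a_4-4,\ *,\ a_2-12,\ a_3+8),\\
\pi_0([a]_3)&=(*,\ a_3+12,\ a_4-8,\ a_1+4),\\
\pi_0([a]_4)&=(a_3+4,\ a_1+8,\ *,\ a_2-4),
\end{split}
\end{equation}
where each $*$ is at least $d-44>4$. In the first three vectors the
second and fourth coordinates are at least $4$. In the last vector the
first three coordinates are at least $4$. So all four vectors lie in
$\Lambda$, and by symmetry
\begin{equation}\label{inclusion}
B_j\subseteq Q_i\qquad\text{for all } i\neq j.
\end{equation}

We first show that $N$ is $d$-linear. The conditions defining the
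$Q_j$ do not distinguish between exponents which are at least $15$.
Hence all minimal generators of $Q_0\cap\cdots\cap Q_4$ divide
$(z_0\cdots z_4)^{15}$. By Lemma~\ref{sequence}, $A$ is $d$-linear.
Moreover $A$ contains every monomial of degree at least $d$ in
$Q_0\cap\cdots\cap Q_4$. Together with \eqref{inclusion} this gives
$B_j\cap A=B_j\cap Q_j$, and $B_i\cap B_j\subseteq A$ for $i\neq j$.
As all these ideals are monomial,
\[
N/A\cong\bigoplus_{j=0}^4 B_j/(B_j\cap Q_j).
\]
Identify $R$ with $S$ by $\varphi_j$. Multiplication by $f_j$, which
has degree $d-8$, maps $B$ onto $B_j$ and $B\cap Q$ onto
$B_j\cap Q_j$. By Lemma~\ref{piece} each summand is therefore
$d$-linear. It follows from \eqref{reg} that $N$ is $d$-linear.

Now suppose that $G(N)$ has an admissible order. Let $W$ be the set of
the $25$ generators $[e]_j$ with $0\leq j\leq 4$ and
\[
e\in\{0022,\ 2002,\ 2200,\ 0220,\ 3030\}.
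\]
By symmetry we may assume that the last element of $W$ in this order
is of the form $[e]_0$. Depending on $e$, choose indices $k,l$ and
elements $v,v'\in W\setminus\{[e]_0\}$ as follows. The last column is
computed from \eqref{position}.
\[
\begin{array}{c|cc|c|c|c}
e&k&l&v&v'&\pi_0(v')\\ \hline
0022&1&4&[0220]_0&[2200]_1&(-6,4,-2,*)\\
2002&2&1&[0022]_0&[3030]_0&(3,0,3,0)\\
2200&3&2&[2002]_0&[2200]_1&(-6,4,-2,*)\\
0220&4&3&[2200]_0&[3030]_0&(3,0,3,0)\\
3030&4&1&[0220]_0&[2200]_4&(4,10,*,-2)
\end{array}
\]
In each row we have
\[
\pi_0(v)_k\leq 0,\qquad \pi_0(v')_k\leq 0,\qquad
\pi_0(v)_l<e_l<\pi_0(v')_l.
\]
Join $v$ to $v'$ by a sequence as in Lemma~\ref{path}. All its terms
precede $[e]_0$, since $v$ and $v'$ do. They divide $\lcm(v,v')$, and
the $l$-th coordinate of $\pi_0$ changes by at most $1$ at each step.
Hence some term $w$ satisfies
\[
\pi_0(w)_k\leq 0\qquad\text{and}\qquad \pi_0(w)_l=e_l.
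\]
In each of the five cases \eqref{Lambda} shows that
$\pi_0(w)\notin\Lambda$, that is, $w\notin Q_0$. Since $A$ and
$B_1,\ldots,B_4$ are contained in $Q_0$, we get $w=[a]_0$ for some
$a\in\cB$ with $a_k=0$ and $a_l=e_l$. The list of $\cB$ shows that in
each case $e$ is the only such vector. Thus $w=[e]_0$, although $w$
precedes $[e]_0$. This contradiction completes the proof.
\end{proof}

\section{Some consequences and questions}

The preceding sections give the exact range in which the implications
of the introduction can be reversed.

\begin{Corollary}\label{summary}
Let $K$ be any field.
\begin{enumerate}
\item[(a)] Every componentwise linear monomial ideal in $n$ variables
has componentwise linear quotients if and only if $n\leq 4$.
\item[(b)] Every monomial ideal in $n$ variables with componentwise
linear quotients has linear quotients if and only if $n\leq 3$.
\item[(c)] Every monomial ideal with componentwise linear quotients
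which is generated in degrees at most $d$, in any number of variables,
has linear quotients if and only if $d\leq 2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Adjoining variables does not change Betti numbers or the set of
admissible orders, and it preserves prime sequences. In view of
Lemma~\ref{sequence}(b), the ideals of Theorems~\ref{counterfour} and
\ref{five} therefore keep their properties in larger polynomial rings.
Together with Theorems~\ref{three} and \ref{four} this proves (a) and
(b).

The ``only if'' part of (c) is Theorem~\ref{countercubic}. Conversely,
let $I$ be componentwise linear and generated in degrees at most $2$.
Then $I=(X)+J$, where $X$ is a set of variables and $J$ is generated
by quadrics in the remaining variables. By Lemma~\ref{restriction},
applied to $I_{\langle 2\rangle}$, the ideal $J$ is $2$-linear. Every
$2$-linear monomial ideal has linear quotients
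\cite[Theorem 3.2]{HHZ2}. Listing $X$ first and then $G(J)$ in an
admissible order gives an admissible order of $G(I)$.
\end{proof}

The bound $75$ in Theorem~\ref{five} was chosen to keep the proof
short. What is the least degree of a monomial ideal in five variables
with a linear resolution and without linear quotients? We also do not
know the least number of variables for which the converse of
\cite[Theorem 2.7]{SZ} fails for an ideal generated in degrees at most
$3$. By Theorems~\ref{three} and \ref{countercubic} it lies between
$4$ and $11$.

\end{document}
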